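\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{afirm}[theorem]{Affirmation}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of universality]{A short proof of the universality
theorem for LNE H\"older triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birbrair, Denkowski, Medeiros and Sampaio encoded all knots in the ambient
Lipschitz geometry of Lipschitz normally embedded H\"older triangles in
$\R^4$. We give a short proof of their theorem. The triangles are given by
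one formula, and one limit turns an equivalence of triangles into an
equivalence of knots.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This note concerns germs of surfaces in $\R^4$ that are definable in a
polynomially bounded o-minimal structure with field of exponents $\F$. Such
germs can be compared by bi-Lipschitz maps between the surfaces themselves
(\emph{outer} equivalence) or by bi-Lipschitz maps of the surrounding space
(\emph{ambient} equivalence). Birbrair and Gabrielov \cite{BG} found that
outer equivalence and ambient topological equivalence together do not imply
ambient equivalence. Birbrair, Brandenbursky and Gabrielov \cite{BBG} then
proved that a single outer class of unknotted surfaces contains a different
ambient class for each knot.

Their surfaces are not Lipschitz normally embedded (LNE), and in $\R^3$ the
ambient type of an LNE H\"older triangle depends only on its exponent, by
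work of Birbrair and Medeiros \cite{BM}. In $\R^4$, however, Birbrair,
Denkowski, Medeiros and Sampaio obtained the following Universality Theorem
\cite[Theorem 4.1]{BDMS}. Microknots are recalled in
Definition~\ref{def:micro}.

\begin{restated}{\ref*{main}}
Let $\beta\in\F_{>1}$. To every knot $K$ corresponds an LNE $1$-H\"older
triangle $T_{\beta,K}\subset\R^4$ which contains a $\beta$-microknot isotopic
to $K$. If $T_{\beta,K_1}$ and $T_{\beta,K_2}$ are ambient bi-Lipschitz
equivalent, then $K_1$ and $K_2$ are isotopic.
\end{restated}

The proof in \cite{BDMS} squeezes the cone over a closed knot into a horn,
cuts it open at a generic place and attaches two triangles. It uses the
Akbulut--King theorem, Kirszbraun's theorem and two criteria for normal
embedding. The knots are then compared by transporting a closing triangle from
one surface to the other. One has to know that the transported triangle adds
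no knotting, a point which is not detailed there.

We need none of these steps. Our triangle is the closure of
\[
\{(t,t^\beta x): t>0,\ x\in L\},
\]
where $L\subset\R^3$ is a polygonal long knot. It is a bi-Lipschitz image of
a half-plane, hence LNE. An equivalence between two such triangles, magnified
by $t^{-\beta}$ at the point $(t,0)$, has a limit as $t\to0$. The limit sends
lines parallel to the $t$-axis to parallel lines, so it induces a
homeomorphism of $\R^3$, and this homeomorphism identifies the knots. Besides
basic topology, the only tool is the Monotonicity Theorem.

Squeezing a knot into a horn is the hornification of \cite{BBG,BDMS}. The
construction closest to ours is due to Birbrair, Mendes and
Nu\~no-Ballesteros \cite[Section 3]{BMN}, whose LNE surfaces have sections
$t^dL$, with $L$ a polynomial long knot of odd degree $d$. They compute the
links of these surfaces, but do not recover the knot from a triangle. Limits
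of rescaled bi-Lipschitz maps were used for tangent cones by Bernig and
Lytchak \cite{BL} and by Sampaio \cite{Sa}. We apply their idea with a moving
centre. Reading bi-Lipschitz invariants in horns around arcs is also a known
method; see Henry and Parusi\'nski \cite{HP}.

In Theorem~\ref{main} equivalences are definable, which is the standing
convention of \cite[Section 2]{BDMS}. They also preserve orientation, as in
\cite{BBG}; the proof in \cite{BDMS} makes an orientation assumption too.
Indeed, in both constructions a reflection turns a triangle for $K$ into a
triangle for its mirror image. The last section is a complement, not used in
the proof of Theorem~\ref{main}. It removes both conventions with the help of
classical knot theory.

\begin{restated}{\ref*{strong}}
Let $\beta\in\F_{>1}$. To every knot $K$ corresponds an LNE $1$-H\"older
triangle $T^*_{\beta,K}\subset\R^4$ which contains a $\beta$-microknot
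isotopic to $K$. If any germ of a bi-Lipschitz homeomorphism of $(\R^4,0)$
maps $T^*_{\beta,K_1}$ onto $T^*_{\beta,K_2}$, then $K_1$ and $K_2$ are
isotopic.
\end{restated}

\section{Preliminaries}

We fix a polynomially bounded o-minimal structure over $\R$ with field of
exponents $\F$, and $\beta\in\F_{>1}$. Surfaces are definable germs at the
origin. Points of $\R^4$ are written $(t,x)\in\R\times\R^3$. We identify
$\R^3$ with $\{0\}\times\R^3$ and put
\[
e=(1,0,0,0),\qquad P=\{(t,s,0,0):t,s\in\R\}.
\]

\begin{definition}
The \emph{outer} distance on a set $X\subset\R^n$ is the Euclidean one. The
\emph{inner} distance between two points is the infimum of the lengths of the
paths joining them in $X$. We call $X$ \emph{LNE} if the inner distance is at
most a constant times the outer one. The \emph{link} of a germ $X\subset\R^4$
is its intersection with a small sphere $\Sp^3_\varepsilon$ centred at $0$.
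\end{definition}

\begin{definition}
For $\alpha\in\F_{\ge1}$, an \emph{$\alpha$-H\"older triangle} is the image
of the germ $\{(t,s):t\ge0,\ 0\le s\le t^\alpha\}$ under a homeomorphism that
is bi-Lipschitz for the inner distances. Its \emph{boundary arcs} are the
images of $\{s=0\}$ and $\{s=t^\alpha\}$.
\end{definition}

\begin{definition}
An \emph{ambient bi-Lipschitz equivalence} between $X_1,X_2\subset\R^4$ is a
germ $\varphi$ of a definable, orientation preserving, bi-Lipschitz
homeomorphism of $(\R^4,0)$ with $\varphi(X_1)=X_2$.
\end{definition}

\begin{remark}\label{rem:mono}
A definable map $(0,\varepsilon)\to\R^n$ is $C^1$ for small $t>0$, and its
derivative is definable. As $t\to0^+$, the map either converges or tends to
infinity in norm. This is the form in which we use the Monotonicity Theorem
\cite[Chapters 3 and 7]{vdD}.
\end{remark}

\begin{remark}\label{rem:knots}
Knots in $\Sp^3=\R^3\cup\{\infty\}$ are tame and unoriented. Two knots are
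isotopic if and only if an orientation preserving homeomorphism of $\Sp^3$
maps one onto the other \cite[Chapter 1]{BZ}.
\end{remark}

\section{Microknots and Long Knots}

\begin{definition}\label{def:micro}
An LNE surface $X\subset\R^4$ contains a \emph{$\beta$-microknot} isotopic to
$K$ if there are a $\beta$-H\"older triangle $M\subset X$ and a $1$-H\"older
triangle $M'$ lying in a $2$-plane, with the same boundary arcs, such that
the link of $M\cup M'$ is isotopic to $K$.
\end{definition}

\begin{remark}
In \cite[Definition 3.1]{BDMS} the closing triangle $M'$ is asked to be
``ambient trivial''. This cannot include being LNE, because the boundary arcs
of $M$ are tangent and those of an LNE $1$-H\"older triangle are not. We
therefore ask $M'$ to be planar. The property checked in the proof in
\cite{BDMS} is that a planar sector closes the whole of $T_{\beta,K}$ into a
surface with link $K$. Proposition~\ref{prop:micro} gives both properties.
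\end{remark}

\begin{definition}
A \emph{long knot} of type $K$ is the image $L$ of a piecewise linear
embedding $f:\R\to\R^3$ such that $L\cup\{\infty\}$ is isotopic to $K$ and
\[
f(0)=0,\qquad \|f(s)\|<1\ \text{ for }|s|<1,\qquad
f(s)=(s,0,0)\ \text{ for }|s|\ge1.
\]
One obtains it by tying a small polygonal copy of $K$ in the first axis near
$(\frac12,0,0)$. Given any such $f$, put
\[
F(t,s)=(t,f_t(s)),\qquad
f_t(s)=\begin{cases}t^\beta f(s/t^\beta),&t>0,\\ (s,0,0),&t\le0,\end{cases}
\]
and let $T_{\beta,K}$ be the germ of $F(\{t\ge0\})$.
\end{definition}

Thus $T_{\beta,K}$ is definable, and its points $(t,x)$ satisfy
\begin{equation}\label{eq:T}
t\ge0,\qquad x/t^\beta\in L\ \text{ if }t>0,\qquad
(t,x)\in P\ \text{ if }\|x\|\ge t^\beta.
\end{equation}

\begin{proposition}\label{prop:LNE}
The map $F$ is a bi-Lipschitz embedding of $\{t\le1\}$. In particular,
$T_{\beta,K}$ is an LNE $1$-H\"older triangle.
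\end{proposition}

\begin{proof}
The map $f$ has finitely many linear pieces, so it is Lipschitz. The quotient
$\|f(s)-f(s')\|/|s-s'|$ is positive and continuous off the diagonal, and
tends to $1$ as $|s|+|s'|\to\infty$. Near the diagonal it is bounded away
from zero, since consecutive edges meet at a non-zero angle. Hence $f$, and
with it every $f_t$, is $C$-bi-Lipschitz for one constant $C$.

For fixed $s$, the map $t\mapsto f_t(s)$ is continuous and piecewise $C^1$.
For $t>0$ its derivative is $\beta t^{\beta-1}(f(u)-uf'(u))$, where
$u=s/t^\beta$, and $f(u)-uf'(u)$ is constant on each linear piece. After
enlarging $C$, all these maps are therefore $C$-Lipschitz on $\{t\le1\}$. So
$F$ is Lipschitz, and so is its inverse, because
\[
|s-s'|\le C\|f_t(s)-f_t(s')\|\le C\|f_t(s)-f_{t'}(s')\|+C^2|t-t'|.
\]
Finally, a half-plane is an LNE $1$-H\"older triangle, and bi-Lipschitz
embeddings preserve this property.
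\end{proof}

\begin{proposition}\label{prop:micro}
The union $Y=F(\R^2)$ of $T_{\beta,K}$ with the half-plane $P\cap\{t\le0\}$
has link isotopic to $K$, and $T_{\beta,K}$ contains a $\beta$-microknot
isotopic to $K$.
\end{proposition}

\begin{proof}
Outside the horn $H=\{t\ge0,\ \|x\|\le t^\beta\}$, the surface $Y$ coincides
with $P$. The map $(t,x)\mapsto x/t^\beta$ is an orientation preserving
diffeomorphism of the hemisphere $\Sp^3_\varepsilon\cap\{t>0\}$ onto $\R^3$.
It takes the traces of $H$, $P$ and $Y$ to the unit ball, the first axis and
$L$. So the link of $Y$ is a great circle with $K$ tied in it.

The set $M=Y\cap H=F(\{t\ge0,\ |s|\le t^\beta\})$ is a $\beta$-H\"older
triangle by Proposition~\ref{prop:LNE}. The planar set
$M'=\overline{P\setminus H}$ is a half-plane with the two sets
$\{t\ge0,\ \pm s\ge t^\beta\}$ attached along its boundary arcs. The shears
$(t,s)\mapsto(t,s\mp t^\beta)$ turn these sets into quadrants, so $M'$ is a
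$1$-H\"older triangle. It has the same boundary arcs as $M$, and
$M\cup M'=Y$.
\end{proof}

\section{Proof of the Universality Theorem}

\begin{theorem}\label{main}
Let $\beta\in\F_{>1}$. To every knot $K$ corresponds an LNE $1$-H\"older
triangle $T_{\beta,K}\subset\R^4$ which contains a $\beta$-microknot isotopic
to $K$. If $T_{\beta,K_1}$ and $T_{\beta,K_2}$ are ambient bi-Lipschitz
equivalent, then $K_1$ and $K_2$ are isotopic.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:LNE} and~\ref{prop:micro} give the first assertion.
Let $T_i=T_{\beta,K_i}$ be built from a long knot $L_i$, $i=1,2$, and let
$\varphi$ be a $C$-bi-Lipschitz ambient equivalence from $T_1$ to $T_2$. For
$z\in\R^4$ and small $t>0$, put
\[
\gamma_z(t)=\varphi(te+t^\beta z),\qquad
\Phi_t(z)=\frac{\gamma_z(t)-\gamma_0(t)}{t^\beta}.
\]

\begin{afirm}\label{aff}
As $t\to0^+$, the maps $\Phi_t$ converge to an orientation preserving
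homeomorphism $\Phi$ of $\R^4$. The limit $v=\lim\gamma_0(t)/t$ exists and is
non-zero, and
\begin{equation}\label{eq:lines}
\Phi(z+ue)=\Phi(z)+uv\qquad(z\in\R^4,\ u\in\R).
\end{equation}
\end{afirm}

\begin{proof}
Each $\Phi_t$ is $C$-bi-Lipschitz and fixes $0$. Hence $t\mapsto\Phi_t(z)$ is
bounded and definable, and converges by Remark~\ref{rem:mono}. The limit
$\Phi$ is a $C$-bi-Lipschitz embedding. Its image is closed, and is open by
invariance of domain, so it is $\R^4$. The common Lipschitz constant makes
the convergence uniform on the unit sphere. Thus, for small $t$, the maps
$\Phi,\Phi_t:\Sp^3\to\R^4\setminus\{0\}$ have the same degree, and $\Phi$
preserves orientation.

The derivative $\gamma_z'(t)$ is also bounded and definable, so it has a
limit, which must be $\lim\gamma_z(t)/t$. Since
$\gamma_z-\gamma_0=O(t^\beta)$ and $\beta>1$, this limit is the same vector
$v$ for all $z$. It is non-zero because $\|\gamma_0(t)\|\ge t/C$. Now put
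$\tau=t+ut^\beta$. Then $\tau^\beta=t^\beta+o(t^\beta)$, whence
\begin{equation}\label{eq:shift}
te+t^\beta(z+ue)=\tau e+\tau^\beta z+o(t^\beta).
\end{equation}
Applying the Lipschitz map $\varphi$, and then using $\gamma_z'\to v$, we get
\[
\gamma_{z+ue}(t)=\gamma_z(\tau)+o(t^\beta)
=\gamma_z(t)+ut^\beta v+o(t^\beta).
\]
This gives \eqref{eq:lines}.
\end{proof}

For $x\in\R^3$, let $h(x)$ be the orthogonal projection of $\Phi(x)$ to the
hyperplane $v^\perp$. By \eqref{eq:lines}, $h:\R^3\to v^\perp$ is a
homeomorphism: its inverse is $\Phi^{-1}$ followed by the projection to
$\R^3$. In particular $h(L_1)$ is closed and homeomorphic to $\R$, so
\begin{equation}\label{eq:full}
\text{if $h(L_1)\subset\Lambda$ and $\Lambda$ is homeomorphic to $\R$, then
$h(L_1)=\Lambda$.}
\end{equation}
For every $x\in L_1$, including $x=0$, we have $\gamma_x(t)\in T_2$. Write
$\gamma_0(t)=(a(t),b(t))\in\R\times\R^3$. By Remark~\ref{rem:mono} there are
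two cases.

\smallskip
\emph{Case 1: $b(t)/t^\beta\to b_0\in\R^3$.} Then $v=a_0e$, and $a_0>0$
because $v\ne0$ and $a(t)\ge0$. So $v^\perp=\R^3$ and
$\Phi(u,x)=(a_0u+w(x),h(x))$ for a continuous function $w$. This shows that
$h$ preserves orientation. For $x\in L_1$, the point
\[
\gamma_x(t)=\bigl(a_0t+o(t),\ t^\beta(b_0+h(x))+o(t^\beta)\bigr)
\]
lies in $T_2$. Since $L_2$ is closed, \eqref{eq:T} gives
$(b_0+h(x))/a_0^\beta\in L_2$ in the limit. By \eqref{eq:full},
$h(L_1)=a_0^\beta L_2-b_0$. Extending $h$ to $\Sp^3$ by $h(\infty)=\infty$,
we conclude from Remark~\ref{rem:knots} that $K_1$ and $K_2$ are isotopic.

\smallskip
\emph{Case 2: $\|b(t)\|/t^\beta\to\infty$.} For $x\in L_1$ and small $t$, the
point $\gamma_x(t)=(O(t),\,b(t)+O(t^\beta))$ of $T_2$ lies in $P$, by
\eqref{eq:T}. Hence $v\in P$ and $\Phi(L_1)\subset P$. By \eqref{eq:full},
$h(L_1)$ is the straight line $P\cap v^\perp$, so $K_1$ is trivial.

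\smallskip
Thus $K_1$ is isotopic to $K_2$ or is trivial. The same argument for
$\varphi^{-1}$ shows that $K_2$ is isotopic to $K_1$ or is trivial. In every
case the two knots are isotopic.
\end{proof}

\section{Universality for arbitrary bi-Lipschitz maps}

In this section maps need not be definable or preserve orientation. We use
three classical facts about knots and their groups
$\pi_1(\Sp^3\setminus K)$; see \cite[Chapters 3 and 7]{BZ}.
\begin{enumerate}
\item[(a)] A knot with cyclic group is trivial (Papakyriakopoulos).
\item[(b)] If an isomorphism between the groups of $K_1$ and $K_2$ sends a
meridian--longitude pair $(m_1,l_1)$ to $(m_2^{\pm1},l_2^{\pm1})$, with any
signs, then $K_1$ is isotopic to $K_2$ or to its mirror image (Waldhausen).
\item[(c)] An oriented knot is a connected sum of prime knots, uniquely up to
order (Schubert). The right-handed trefoil $R$ is prime and invertible, and
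is not isotopic to its mirror image (Dehn).
\end{enumerate}

\begin{proposition}\label{prop:any}
If a germ $\varphi$ of a bi-Lipschitz homeomorphism of $(\R^4,0)$ maps
$T_{\beta,K_1}$ onto $T_{\beta,K_2}$, then $K_1$ is isotopic to $K_2$ or to
its mirror image.
\end{proposition}

\begin{proof}
By symmetry we may assume that $K_1$ is non-trivial. We keep the notation of
the previous proof, take $K_i=L_i\cup\{\infty\}$, and put
$\Sigma_i=\R\times L_i$ and $q(t,x)=x$. By the Arzel\`a--Ascoli theorem and
invariance of domain, $\Phi_t$ converges to a bi-Lipschitz homeomorphism
$\Phi$ of $\R^4$ along some sequence $t\to0$. We may assume that, along this
sequence, $a(t)/t\to a_0$ and $b(t)/t^\beta$ tends to some $b_0$ or to
infinity.

Let $z\in\Sigma_1$. By \eqref{eq:shift}, $te+t^\beta z$ is within
$o(t^\beta)$ of $T_1$, so $T_2$ contains points
$\gamma_0(t)+t^\beta\Phi(z)+o(t^\beta)$. As in Cases 1 and 2, \eqref{eq:T}
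gives either $\Phi(\Sigma_1)\subset\R\times(a_0^\beta L_2-b_0)$ with $a_0>0$,
or $\Phi(\Sigma_1)\subset P$. Since $\Phi(\Sigma_1)$ is closed, invariance of
domain makes the inclusion an equality. Fact (a) excludes
$\Phi(\Sigma_1)=P$. After composing $\Phi$ with a similarity, we thus have
$\Phi(\Sigma_1)=\Sigma_2$, and neither knot group is cyclic. Let $C$ be a
bi-Lipschitz constant of $\Phi$.

Let $p\in\R e$. The group $\pi_1(\R^4\setminus\Sigma_1)$ is generated by
loops in the closed unit ball centred at $p$. Hence
$\pi_1(\R^4\setminus\Sigma_2)$ is generated by loops in the closed ball of
radius $C$ centred at $\Phi(p)$. As this group is not cyclic, $\Sigma_2$
cannot coincide with $P$ in that ball, and so $\|q\Phi(p)\|\le C+1$. The same
holds for $\Phi^{-1}$. Therefore
\begin{equation}\label{eq:proper}
\|q\Phi^{\pm1}(z)\|\le C\|q(z)\|+C+1\qquad(z\in\R^4).
\end{equation}

Write $\Phi(0,x)=(w(x),g(x))$. By \eqref{eq:proper}, the map $g$, the map
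$\tilde g(y)=q\Phi^{-1}(0,y)$ and the homotopy
$G_s(x)=q\Phi^{-1}(sw(x),g(x))$, $0\le s\le1$, are proper, so they extend to
$\Sp^3$. We have $g^{-1}(K_2)=K_1$ and $\tilde g(K_2)\subset K_1$. The
homotopy joins $\tilde g\circ g$ to the identity and maps $K_1$ into itself,
so $g:K_1\to K_2$ has degree $\pm1$. Moreover, $g$ is a homotopy equivalence
of the knot complements, being the composition
\[
\R^3\setminus L_1\hookrightarrow\R^4\setminus\Sigma_1
\xrightarrow{\ \Phi\ }\R^4\setminus\Sigma_2
\xrightarrow{\ q\ }\R^3\setminus L_2.
\]
Choose open tubular neighbourhoods $N_i$ of $K_i$ with $g(N_1)\subset N_2$.
By Mayer--Vietoris,
\[
\pi_1(N_i\setminus K_i)=H_1(N_i\setminus K_i)\cong
H_1(\Sp^3\setminus K_i)\oplus H_1(N_i),
\]
and the summands are generated by the meridian and the longitude. The map $g$
induces an isomorphism on each summand, so (b) applies.
\end{proof}

To exclude the mirror image we add a fixed reference knot, a device used by
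Simon \cite{Si}.

\begin{theorem}\label{strong}
Let $\beta\in\F_{>1}$. To every knot $K$ corresponds an LNE $1$-H\"older
triangle $T^*_{\beta,K}\subset\R^4$ which contains a $\beta$-microknot
isotopic to $K$. If any germ of a bi-Lipschitz homeomorphism of $(\R^4,0)$
maps $T^*_{\beta,K_1}$ onto $T^*_{\beta,K_2}$, then $K_1$ and $K_2$ are
isotopic.
\end{theorem}

\begin{proof}
Orient $K$, and put $K^*=K\#K\#R$ and $T^*_{\beta,K}=T_{\beta,K^*}$. For the
long knot take $\frac12L$, with $L$ of type $K$, and tie the other two
summands near $(\frac34,0,0)$. The proof of Proposition~\ref{prop:micro},
applied to $\frac12L$ and the horn $\{\|x\|\le\frac12t^\beta\}$, shows that
the part of $T^*_{\beta,K}$ in this horn is a $\beta$-microknot isotopic to
$K$.

If a germ as in the statement exists, then $K_1^*$ is isotopic to $K_2^*$ or
to its mirror image, by Proposition~\ref{prop:any}. The prime $R$ occurs an
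odd number of times in $K_1^*$, and an even number of times in the mirror
image of $K_2^*$. So (c) excludes the second possibility. After reversing
$K_2$ if necessary, $K_1^*$ and $K_2^*$ are isotopic as oriented knots. By
(c), every prime then has the same multiplicity in $K_1$ as in $K_2$, and
these knots are isotopic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. Bernig and A. Lytchak, \emph{Tangent spaces and
Gromov--Hausdorff limits of subanalytic spaces}, J. Reine Angew. Math.
\textbf{608} (2007), 1--15.

\bibitem{BBG} L. Birbrair, M. Brandenbursky and A. Gabrielov, \emph{Lipschitz
geometry of surface germs in $\R^4$: metric knots}, arXiv:2009.13920.

\bibitem{BDMS} L. Birbrair, M. Denkowski, D. L. Medeiros and J. E. Sampaio,
\emph{Universality theorem for LNE H\"older triangles}, arXiv:2410.09532.

\bibitem{BG} L. Birbrair and A. Gabrielov, \emph{Ambient Lipschitz
equivalence of real surface singularities}, arXiv:1707.04951.

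\bibitem{BM} L. Birbrair and D. L. Medeiros, \emph{Ambient Lipschitz geometry
of normally embedded surface germs}, arXiv:2311.18570.

\bibitem{BMN} L. Birbrair, R. Mendes and J. J. Nu\~no-Ballesteros, \emph{A
corank one Lipschitz normally embedded surface in $\R^4$ with non-trivial
link}, arXiv:2611.30544.

\bibitem{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter
Studies in Mathematics 5, de Gruyter, Berlin, 2003.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal
structures}, London Math. Soc. Lecture Note Series 248, Cambridge University
Press, 1998.

\bibitem{HP} J.-P. Henry and A. Parusi\'nski, \emph{Existence of moduli for
bi-Lipschitz equivalence of analytic functions}, Compositio Math.
\textbf{136} (2003), 217--235.

\bibitem{Sa} J. E. Sampaio, \emph{Bi-Lipschitz homeomorphic subanalytic sets
have bi-Lipschitz homeomorphic tangent cones}, Selecta Math. (N.S.)
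\textbf{22} (2016), 553--559.

\bibitem{Si} J. Simon, \emph{An algebraic classification of knots in $S^3$},
Ann. of Math. (2) \textbf{97} (1973), 1--13.

\end{thebibliography}

\end{document}
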